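\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tS}{\widetilde S}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\parent}{parent}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{A Short Proof that Schrijver's Kernels\\ Can Be Computed in Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ embedded on a closed oriented surface, let $\mu_G(c)$ be the least number of times a curve freely homotopic to $c$ meets $G$. A \emph{minor kernel} of $G$ is a minor that is minimal among those with the same function $\mu_G$. Delecroix, Fontaine and Lazarus [\textit{On the computation of Schrijver's kernels}, 2025] compute a minor kernel of a cellularly embedded graph with $n$ edges and genus $g\ge2$ in $O(n^3\log n)$ time. We give a short proof of their theorem, with the better bound $O(n^3)$. It uses no discrete wedge product, no tightening of walks into geodesics and no isoperimetric inequality.
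\end{abstract}

\section{Introduction}
\subsection{Computing Minor Kernels}

Consider a graph $G$ embedded on a closed oriented surface $S$. Its \define{$\mu$-spectrum} assigns to a closed curve $c$ the least number $\mu_G(c)$ of intersections of $G$ with a curve freely homotopic to $c$. Deleting or contracting an edge cannot increase these numbers. If every proper minor of $G$ has a different spectrum, then $G$ is a \define{kernel}. A \define{minor kernel} of $G$ is a minor $H$ of $G$ that is a kernel and satisfies $\mu_H=\mu_G$.

Kernels were introduced by Schrijver~\cite{Sch91,Sch92}, who characterized them through the curves that make up their medial graphs. Delecroix, Fontaine and Lazarus~\cite{DFL} turned this characterization into an algorithm. Their main theorem, the only earlier algorithm for the problem that we know of, finds a minor kernel in $O(n^3\log n)$ time. We reprove it in the following form. As in~\cite{DFL}, the model of computation is the RAM with words of logarithmic size.

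\begin{theorem}\label{thm:main}
Given a graph $G$ with $n$ edges, cellularly embedded in a closed oriented surface of genus $g\ge2$, one can compute a minor kernel of $G$ deterministically in $O(n^3)$ time.
\end{theorem}

The implied constant does not depend on $g$. The algorithm uses $O(n^2)$ space. With search trees in place of arrays, it uses linear space and $O(n^3\log g)$ time.

\subsection{Overview of the Proof and Organization}

We keep the outer loop of~\cite{DFL}. While the lift of the medial graph to the universal covering has a monogon or a bigon, we smooth a corner of a minimal one, and we find a minimal bigon by listing the short bigons and comparing their areas. That this loop produces a minor kernel is due to Schrijver. Sections~\ref{sec:prelim} and~\ref{sec:spectra} recall the relevant facts, which are also the starting point of~\cite{DFL}. The work lies in three further steps, and these are what we simplify.

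The first is that minimal bigons have linear length (Section~\ref{sec:length}). Like~\cite{DFL}, we consider the two translations along the sides of the bigon. When they commute, we follow a single curve across the bigon and translate its exit point once. This replaces the study of periodic curves in a strip, with its cases and its preliminary lemma on simple lifts. When they do not commute, we borrow from~\cite{DFL} the idea of translating along the two sides in turn, but the choice of a longest word replaces their recursion on multi-indices and the ensuing count. We get $12n$ for the perimeter where they get $8n$, which makes no difference to the algorithm.

The second is the comparison of areas (Section~\ref{sec:area}). In~\cite{DFL} this requires a wedge product and a Stokes formula for one-vertex graphs, followed by a reduction of the general case. We observe that all minimal bigons have the same total curvature. Up to an affine change, their area is therefore a sum of fixed edge weights along their boundary.

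The third is to decide whether two walks bound a bigon (Section~\ref{sec:lift}). In~\cite{DFL} this takes an online homotopy test and a separate simplicity test, whose analysis rests on an isoperimetric inequality. We answer both questions by labelling the vertices of a lifted walk with the nodes of a tree. The running time has a direct amortized analysis.

Section~\ref{sec:algo} assembles the algorithm. No result proved in~\cite{DFL} is used. For completeness, Appendix~\ref{app} also proves Schrijver's lemma on smoothing minimal bigons.

\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and multiple edges, and cellular embeddings are given by rotation systems. An \define{arc} is an oriented edge. We refer to~\cite{Sti} for the topology of surfaces.

\paragraph{Medial Graph.}
The \define{medial graph} $M$ of $G$ has a vertex on each edge of $G$ and an edge across each angle of $G$. It is $4$-regular and cellularly embedded, with $n$ vertices, $2n$ edges and $F=n+2-2g$ faces. Its faces correspond to the vertices and faces of $G$. The four angles at a vertex of $M$ are its \define{sectors}. A walk is \define{straight} if it always leaves a vertex opposite to where it came in. The closed straight walks, or \emph{curves} of $M$, together traverse each edge once.

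\paragraph{Universal Covering.}
Let $p:\tS\to S$ be the universal covering, and let $\tM=p^{-1}(M)$. The surface $\tS$ is a plane. The group $\pi_1(S)$ acts on it by \define{automorphisms}, which preserve $\tM$ and the orientation. No automorphism other than the identity has a fixed point.

\paragraph{Polygons and Lenses.}
A \define{polygon} is a closed disk bounded by a simple cycle of $\tM$, and its \define{area} is its number of faces. A boundary vertex is \emph{convex}, \emph{flat} or \emph{reflex} according as the polygon contains one, two or three of its sectors. Convex and reflex vertices are \define{corners}. A \define{chord} is a simple straight path that joins two distinct boundary vertices through the interior.

A \define{lens} is a polygon with at most two convex corners. It is \define{minimal} if it contains no other lens. In particular, a lens of least area is minimal. The next lemma goes back to Steinitz~\cite{SR}.

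\begin{lemma}\label{lem:lens}
A minimal lens $b$ is either a face of degree one, or has exactly two corners, both convex. In the second case the corners split $\partial b$ into two straight paths, the \define{sides}. Each inner vertex of a side is then the end of exactly one chord, which leads to an inner vertex of the other side. Hence the sides have equal length.
\end{lemma}

\begin{proof}
If no interior edge meets $\partial b$, then $b$ is a face and all its vertices are convex, so it has degree one or two. Otherwise, enter $b$ along any such edge and go straight. Up to its return to $\partial b$, the walk repeats no vertex, since a first repetition would close a smaller lens. We thus obtain a chord.

The chord cuts $b$ into two polygons, each with at least three convex corners. An end of the chord creates two convex corners if it was flat, and one if it was reflex. To reach a total of six, both ends must be flat and $b$ must have two convex corners, one in each piece. Since a chord starts at every flat or reflex vertex, the lemma follows.
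\end{proof}

In the second case we call $b$ a \define{minimal bigon}.

\section{Length Spectra and Schrijver's Results}\label{sec:spectra}

Let $\nu_M(c)$ be the least number of crossings of $M$ with a curve that is freely homotopic to $c$ and avoids the vertices. Then $\nu_M=2\mu_G$~\cite{Sch92}. To \define{open} a sector of $M$ is to smooth its vertex so that this sector merges with the opposite one. We rely on two results of Schrijver.

\begin{proposition}[\cite{Sch91,Sch92}]\label{prop:kernel}
If $\tM$ has no lens, then $G$ is a kernel.
\end{proposition}

In the usual formulation, $G$ is a kernel when the curves of $M$ are primitive and cross minimally. This is the case when no curve is contractible and no disk of $\tS$ is bounded by one or two straight paths. Such a disk is a lens, and the lift of a contractible curve closes a lens at its first repeated vertex.

\begin{proposition}[{\cite[proof of Theorem~5]{Sch91}}; see Appendix~\ref{app}]\label{prop:open}
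Let $b$ be a minimal lens and let $s$ be the sector of $b$ at a corner $v$. Opening $p(s)$ does not change $\nu_M$.
\end{proposition}

This opening merges two \emph{distinct} faces of $M$. Otherwise some closed curve $c$ would meet $M$ just once, by passing through $p(v)$ from $p(s)$ to the opposite sector. It would miss the opened graph, so $\nu_M(c)=0$ and $c$ would be contractible. Its lift through $v$ would then be a closed curve crossing $\partial b$ exactly once, which is impossible.

In terms of $G$, the opening therefore contracts an edge between two distinct vertices or deletes an edge between two distinct faces. The result is a cellularly embedded minor of $G$ with one edge fewer and the same $\mu$-spectrum, and the opened graph is its medial graph.

\section{A Linear Bound for Minimal Bigons}\label{sec:length}

\begin{theorem}\label{thm:length}
Each side of a minimal bigon has at most $6n$ edges.
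\end{theorem}

Let $b$ be a minimal bigon with corners $v,w$ and sides of length $\ell$. Extend the sides to bi-infinite straight walks $U$ and $D$ with
\[
U(0)=D(0)=v,\qquad U(\ell)=D(\ell)=w,
\]
named so that $b$ is on the right of $U$ and on the left of $D$. We write $U[i,j]$ for the subwalk from time $i$ to time $j$. The projections of $U$ and $D$ are periodic sequences of arcs, with least periods $a,d\le2n$. Let $\tau$ be the automorphism that shifts $U$ by $a$ steps, and let $\sigma$ be the one that shifts $D$ by $d$ steps.

Suppose that $\ell>6n$. Then $\sigma v=D(d)$ is an inner vertex of a side, and the walk $\sigma U$ leaves it to the left of $D$, that is, into $b$. By Lemma~\ref{lem:lens}, there are $j>0$ and $0<i<\ell$ such that
\begin{equation}\label{eq:chord}
\sigma U[0,j]\ \text{ is a chord of $b$ from $D(d)$ to $x=U(i)$.}
\end{equation}
We reach a contradiction whether or not $\tau$ and $\sigma$ commute.

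\subsection{The Commutative Case}

If $\tau\sigma=\sigma\tau$, then $\tau$ also shifts $\sigma U$ by $a$ steps, so
\begin{equation}\label{eq:shift}
\tau^{\pm1}x=U(i\pm a)=\sigma U(j\pm a).
\end{equation}
We first check that $x$ comes early on both walks. We have $\min(i,j)<a$, since otherwise the chord~\eqref{eq:chord} would meet the side $U[0,\ell]$ at $\tau^{-1}x$, before its end. Next, the chord cuts off a triangle at $v$ with sides of lengths $i$, $j$ and $d$. A straight walk entering this triangle through one side leaves through another, or it would close a lens smaller than $b$. So no side has more inner vertices than the other two together, and $|i-j|<d$. It follows that
\[
i+a,\ j+a\ <\ 2a+d\ <\ \ell .
\]

At time $j$ the walk $\sigma U$ crosses $U$ from right to left and exits $b$. By~\eqref{eq:shift} it does so again at time $j+a$, at the inner vertex $U(i+a)$. It therefore contains a second chord $\sigma U[t,j+a]$, with $t>j$. The two chords are disjoint, because $\sigma U[0,\ell]$ is a simple path. The second one ends between $x$ and $w$, so it starts at a vertex $D(r)$ with $d<r<\ell$. Applying $\sigma^{-1}$ to $\sigma U(t)=D(r)$ gives $U(t)=D(r-d)$. The two sides of $b$ thus share an inner vertex, a contradiction.

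\subsection{The Free Case}

The group $\langle\tau,\sigma\rangle$ is the fundamental group of a covering of $S$. A compact covering has genus at least two and needs at least four generators. So this covering is not compact, and the group is free. If $\tau$ and $\sigma$ do not commute, it has rank two and they form a basis.

Let $X$ be the set of nonempty reduced words $\gamma$ in this basis such that $\gamma$ does not end with $\tau^{\pm1}$ and $\gamma U$ contains a chord of $b$. By~\eqref{eq:chord}, $\sigma\in X$. An automorphism that sends an arc of $U$ to an arc of $U$ is a power of $\tau$, so distinct words of $X$ give walks with no common arc. Hence $X$ is finite. Choose a longest word $\gamma\in X$.

If $\gamma$ begins with $\sigma^{\pm1}$, consider the end $U(k)$ of its chord. Since $\ell>2a$, there is a sign $\varepsilon$ with $0<k+\varepsilon a<\ell$. The walk $\tau^\varepsilon\gamma U$ crosses $U$ at the inner vertex $U(k+\varepsilon a)$, so it contains a chord. Thus $\tau^\varepsilon\gamma$ is a longer word of $X$. If $\gamma$ begins with $\tau^{\pm1}$, the end of its chord on $D$ gives a longer word $\sigma^\varepsilon\gamma\in X$ in the same way. This contradiction proves Theorem~\ref{thm:length}. \qed

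\section{Comparing the Areas of Bigons}\label{sec:area}

A \define{weighting} assigns an integer $\theta(e)$ to each arc $e$ of $M$, with opposite values on opposite arcs. For a walk $W$ in $\tM$, let $\theta(W)$ be the sum of $\theta$ along $p(W)$. Boundaries are oriented counterclockwise.

\begin{theorem}\label{thm:area}
One can compute in $O(n)$ time a weighting $\theta$, with values of size $O(n^2)$, such that every polygon $P$ with $k$ convex and $r$ reflex corners satisfies
\[
\theta(\partial P)=(8g-8)\area(P)+(4-k+r)F.
\]
\end{theorem}

The proof combines the combinatorial Gauss--Bonnet formula with a standard way of moving weights from faces to edges~\cite{PP,Pat,EFL}.

\begin{proof}
Give each face $f$ of $M$ the weight $h(f)=8g-8+(4-\deg f)F$. These weights sum to zero, since $\sum_f(4-\deg f)=4F-4n=8-8g$. Take a rooted spanning tree of the dual graph, and set $\theta=0$ on the edges that it does not cross. Working from the leaves up, choose $\theta$ on the edge between a face $f$ and its parent so that $\theta(\partial f)=h(f)$. The same equation then holds at the root, because both of its sides sum to zero over all faces. All values are bounded by $\sum_f|h(f)|=O(n^2)$.

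Interior edges cancel, so $\theta(\partial P)=\sum_{f\subset P}h(p(f))$. It remains to show that $\sum_{f\subset P}(4-\deg f)=4-k+r$. Let $P$ have $V$ vertices, $E$ edges and perimeter $B$, and let $\Delta=\sum_{f\subset P}\deg f$. Counting sides of edges gives $\Delta=2E-B$, and counting sectors gives $\Delta=4V-2B-k+r$. Eliminating $B$ yields $\Delta=4E-4V+k-r$. By Euler's formula, $4\area(P)-\Delta=4-k+r$.
\end{proof}

\section{Lifting Walks}\label{sec:lift}

\begin{theorem}\label{thm:lift}
After $O(n^2)$ preprocessing, the following takes $O(n)$ time for any walk of length $O(n)$ in $M$. Each position of the walk receives a label, which is a pair of integers of size $O(n)$. Two positions receive the same label if and only if a lift of the walk is at the same vertex of $\tM$ at both.
\end{theorem}

We transfer the walk to a regular tiling, as in~\cite{LR,EW}. We then describe the tiling by a tree arranged in concentric rings and build this tree on demand. This is a known way of handling hyperbolic tilings; see~\cite{MP} for the rings and~\cite{CK} for lazy generation.

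\subsection{The System of Quads and its Covering}

Contract a spanning tree of $M$. Among the remaining loops, those not crossed by a spanning tree of the dual cut $S$ into a polygon with $q=4g$ sides. Join the center of this polygon to its $q$ corners. The new edges form the \define{system of quads} $Q$ of~\cite{LR,EW}, which has two vertices of degree $q$ and only quadrilateral faces. Each uncontracted edge of $M$ is homotopic to a walk of length two through the center. All of this is computed in $O(n)$ time.

A walk of length $m$ in $M$ thus becomes a walk of length at most $2m$ in $Q$. Two of its positions lift to the same vertex of $\tM$ exactly when the subwalk between them is closed and contractible. This means that they are at the same vertex of $M$ and lift to the same vertex of $\tQ=p^{-1}(Q)$. It therefore suffices to number the vertices visited in $\tQ$.

The graph $\tQ$ tiles the plane by quadrilaterals, with $q$ around each vertex. Such a tiling is unique up to an isomorphism that can be prescribed on one arc, as one sees by making each face a regular hyperbolic square with angles $2\pi/q$. We may therefore use the following model.

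Take the infinite ordered tree in which the root has $q$ children, each \emph{eldest} vertex has $q-3$, and every other vertex has $q-2$. Here an eldest vertex is the first child of a vertex other than the root. Draw level $k$, in order, on the circle of radius $k$. For $x$ other than the root, let $x^+$ and $x^-$ be the next and previous vertices on its circle, and let $\first(x)$ and $\last(x)$ be its first and last children. Add an edge from $x$ to $\first(x^+)$.

The edges and the circles together triangulate the plane, and each triangle has exactly one side on a circle. Erasing the circles therefore leaves quadrilaterals. The neighbors of a vertex $x$ other than the root are, in cyclic order,
\begin{equation}\label{eq:neighbors}
\parent(x),\qquad \parent(x)^-\ \text{(only if $x$ is eldest)},\qquad \text{the children of $x$},\qquad \first(x^+).
\end{equation}
All degrees equal $q$, so this is a model of $\tQ$.

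\subsection{Following a Walk}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Start the lift at the root, along any edge. After that, the turn made by the walk in $Q$ tells us which neighbor comes next in the cyclic order. By~\eqref{eq:neighbors}, each step takes at most two moves, each from a vertex $x$ to its parent, to a child, or to $x^\pm$.

We store a finite subtree, initially the root alone, and create a child when it is first requested. A stored vertex $x$ has a serial number, its rank among its siblings, a pointer to its parent, an array of pointers to its children, and possibly links to $x^+$ and $x^-$. A move to the parent or to a child takes constant time. So does the move to $x^+$ if $x$ is at level one or is not a last child, since $x^+$ is then a sibling. Otherwise we follow the link to $x^+$. If the link is missing, we evaluate
\[
x^+=\first\bigl(\parent(x)^+\bigr)
\]
recursively and link $x$ and $x^+$ to each other. The move to $x^-$ is symmetric, with $x^-=\last(\parent(x)^-)$.

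Call a stored vertex $x$ of level at least two \emph{loose} if it is a last child with no link to $x^+$, or a first child with no link to $x^-$. No vertex is both first and last, since $q\ge8$. Each application of a recursive formula removes the loose vertex $x$. It adds none, because the one child it may create is linked at once. Apart from these applications, a step of the walk takes constant time and creates $O(1)$ vertices. A walk of length $m$ thus causes $O(m)$ applications in all. It is processed in $O(m)$ time and creates $O(m)$ vertices.

The label of a position is its vertex in $M$ together with its serial number in the tree. The arrays occupy $O(nq)=O(n^2)$ cells. We clear them during the preprocessing, and after each walk we erase only the entries that were written.
\end{proof}

\section{The Algorithm}\label{sec:algo}

We now prove Theorem~\ref{thm:main}. Each round runs the following search on the medial graph $M$ of the current graph.

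\begin{enumerate}
\item If $M$ has a face of degree one, return its sector.
\item For each sector of $M$, let $U$ and $D$ be the straight walks of length $6n$ in $\tM$ that start along the two edges of a lift of this sector. Find the least $\ell\ge1$ with $U(\ell)=D(\ell)$. If it exists and $C=D[0,\ell]\cdot U[0,\ell]^{-1}$ is a simple cycle, call the sector a \emph{candidate} of cost $|\theta(C)|$.
\item Return a candidate of least cost. If there is none, report that $\tM$ has no lens.
\end{enumerate}

\begin{proposition}\label{prop:correct}
The search either returns the projection of a corner sector of a minimal lens, or correctly reports that there is no lens.
\end{proposition}

\begin{proof}
A face of degree one lifts to a minimal lens, so assume that there is none. The cycle $C$ of a candidate has at most two corners and hence bounds a lens $P$. By Theorem~\ref{thm:area}, its cost is at least $(8g-8)\area(P)+2F$. In particular, if there is no lens then there is no candidate.

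Otherwise, let $A$ be the least area of a lens. By Lemma~\ref{lem:lens} and Theorem~\ref{thm:length}, a lens of area $A$ is a minimal bigon whose sides have the same length, at most $6n$. It gives a candidate of cost exactly $(8g-8)A+2F$. As $g\ge2$, the lens of a cheapest candidate also has area $A$, so it is a minimal bigon. Its corner $U(0)$ is then convex, and its sector there is the one between $U$ and $D$.
\end{proof}

\begin{proposition}\label{prop:time}
The search takes $O(n^2)$ time.
\end{proposition}

\begin{proof}
Computing $\theta$ and the preprocessing of Theorem~\ref{thm:lift} take $O(n^2)$ time. For each of the $4n$ sectors, we label the walk $p(U^{-1}\cdot D)$ in $O(n)$ time. A scan of the labels finds $\ell$, and a radix sort decides whether the $2\ell$ vertices of $C$ are distinct. The cost is a sum of $O(n)$ integers of $O(\log n)$ bits. Each sector therefore takes $O(n)$ time.
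\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
While the search returns a sector, open it by contracting or deleting the corresponding edge. By Proposition~\ref{prop:correct} and Section~\ref{sec:spectra}, the current graph remains a cellularly embedded minor of $G$ with the same $\mu$-spectrum. Each round removes an edge, so there are at most $n$ rounds, and each takes $O(n^2)$ time by Proposition~\ref{prop:time}. At the end there is no lens, and the graph is a kernel by Proposition~\ref{prop:kernel}.
\end{proof}

\appendix
\section{Opening a Minimal Bigon}\label{app}

Proposition~\ref{prop:open} is quoted from Schrijver in~\cite{DFL}. Since it is implicit in~\cite{Sch91}, we include a proof. The result is Schrijver's, and we claim no novelty for the use of a fixed point theorem here.

Opening a face of degree one only removes a curl, which leaves $\nu_M$ unchanged. So let $b$ be a minimal bigon, with $v,w,U,D$ as in Section~\ref{sec:length}, and let $s$ be its sector at $v$. We use two classical facts.
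\begin{itemize}
\item The closure of a component of the intersection of two Jordan domains is a closed disk~\cite{Ker}.
\item A continuous map from a square to $\mathbb R^2$ has a zero if its first coordinate is $\ge0$ on the left side and $\le0$ on the right side, and its second coordinate is $\ge0$ on the bottom and $\le0$ on the top (Poincar\'e--Miranda~\cite{Mir}).
\end{itemize}

\begin{lemma}\label{lem:facing}
For an automorphism $\gamma\ne1$, the sectors $s$ and $\gamma s$ do not lie in the same component of $\operatorname{int}b\cap\operatorname{int}\gamma b$.
\end{lemma}

\begin{proof}
Suppose they do, and let the polygon $R$ be the closure of this component. We show that $\gamma$ has a fixed point. If $R$ is $b$ or $\gamma b$, then $b=\gamma b$ since their areas are equal, and Brouwer's theorem applies. Assume otherwise.

Each component of $\partial R\setminus\partial b$ is a path in $\partial(\gamma b)$ that cuts off from $b$ a polygon lying outside $R$. This polygon has no convex corner at an inner vertex of the path, because $\gamma b$ has no reflex corner. It is not a lens, so it has a convex corner other than the two ends of the path. That corner must be $w$. Hence there is only one such path, and $\partial R\cap\partial b$ is a path through $v$ that avoids $w$. By symmetry, $\partial R\cap\partial(\gamma b)$ is a path through $\gamma v$ that avoids $\gamma w$.

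These two paths cover $\partial R$, and their only inner corners are $v$ and $\gamma v$ respectively. Moreover, $R$ is on the left of $D$ and $\gamma D$. Going counterclockwise from $v$, we can therefore split $\partial R$ into four parts, contained in the sides along $D$, $\gamma U$, $\gamma D$ and $U$, in this order.

Choose a homeomorphism $\phi:b\setminus\{w\}\to[0,\infty)^2$ whose first coordinate vanishes along $U$ and whose second vanishes along $D$. Consider the map $z\mapsto\phi(\gamma^{-1}z)-\phi(z)$ on $R$. Its first coordinate is $\ge0$ along $U$ and $\le0$ along $\gamma U$. Its second coordinate is $\ge0$ along $D$ and $\le0$ along $\gamma D$. It thus has a zero, which is a fixed point of $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $M'$ be the opened graph. Clearly $\nu_{M'}\le\nu_M$. The spectrum $\nu_M$ measures closed walks in the dual graph of $M$. For $\nu_{M'}$ we add to the dual an edge of length zero through $p(v)$, the \emph{gap}. In $\tS$, each translate $\gamma b$ has its own gap, leading into $\gamma s$. A passage through a gap is \emph{forward} in this direction and \emph{backward} in the other.

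Let $c$ be a non-contractible curve, let $\delta$ be a corresponding automorphism, and let $k\ge1$. Using gaps, some face $f$ is joined to $\delta^kf$ by a simple path of length at most $k\nu_{M'}(c)$. Forbid the gaps whose bigon contains $f$ or $\delta^kf$. There are at most $2\area(b)$ of them, and each can be bypassed with two edges. Among the shortest walks from $f$ to $\delta^kf$ that avoid the forbidden gaps, let $W$ have the fewest passages. Its length is at most $k\nu_{M'}(c)+4\area(b)$. We claim that it uses no gap.

After a forward passage, say into $b$, the walk $W$ cannot leave $b$ before its next passage. Suppose it does, say across the edge $U[i,i+1]$. It has then crossed this edge and the chords at $U(1),\dots,U(i)$, at a cost of at least $i+1$. Running along the outside of $U$ instead costs exactly $i+1$ and saves a passage, contrary to the choice of $W$. The same argument applies to the reversed walk.

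The ends of $W$ lie outside the bigons of the gaps it uses. So if there are any passages, the first is forward and the last is backward. Some forward passage is then followed directly by a backward one. Their gaps are distinct, or we could remove both together with the closed walk between them. Between these passages $W$ stays in both bigons, contradicting Lemma~\ref{lem:facing}. This proves the claim.

Finally, $W$ projects to a closed walk that winds $k$ times around the annulus $\tS/\langle\delta\rangle$. Split it into simple cycles and edges traversed back and forth. Each piece winds at most once, so at least $k$ pieces project to curves freely homotopic to $c$. Hence $k\nu_M(c)\le k\nu_{M'}(c)+4\area(b)$. Letting $k\to\infty$ gives $\nu_M(c)\le\nu_{M'}(c)$.
\end{proof}

\end{document}
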